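\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{define}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title{Asynchronous Dirty-Paper Coding with Time-Reversal Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A state-dependent channel whose transmitter knows the state sequence only up to one of $D$ possible delays is considered. This is the asynchronous Gel'fand--Pinsker channel of Yemini, Somekh-Baruch, and Leshem. Even for the binary modulo-two channel with uniform interference, its capacity was known only for $D\le 2$, and the best known rate for larger $D$ was $1/D$. A precoder that transmits the known state backward in time is proposed, and it is shown to achieve a rate that does not depend on $D$. Two families of channels are then examined. For modulo-additive channels with uniform interference on an alphabet of size $q$, the capacity is shown to be exactly $\frac12\log q$ for every $D\ge2$. If the outputs are also erased with probability $\epsilon$, the capacity converges to $\frac12(1-\epsilon)^2\log q$ as $D$ grows. For the Gaussian dirty-paper channel, the limiting capacity is determined exactly when the interference power is at most the signal power plus the noise power, and to within a quarter of a bit otherwise. The Gaussian capacity for each $D\ge2$ is determined to within $1.14$ bits.
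\end{abstract}

\section{Introduction}

Interference that is known in advance to a transmitter can often be removed at no cost in rate \cite{GP,Costa}. This fact underlies precoding for broadcast channels, cognitive radio, and information embedding. It rests on the assumption that the transmitter knows which interference symbol will meet which of its own symbols. In a wireless network, this alignment is set by a difference of propagation delays at the receiver, which the transmitter may be unable to observe. A basic question is how much of the precoding gain survives.

Yemini, Somekh-Baruch, and Leshem \cite{YSL} formalized the question as the asynchronous Gel'fand--Pinsker (AGP) channel, in which the delay takes one of $D$ values. Their main example is $Y=X\oplus S$ with uniform binary $S$. For $D=2$ they identified its capacity as $1/2$, using a result of Khisti, Erez, Lapidoth, and Wornell \cite{KELW}. For larger $D$ they obtained the rate $1/D$ by sharing time among the candidate delays, and the capacity was left open. They also gave more elaborate inner bounds, including a multi-letter one that, to our knowledge, has not been evaluated. Related problems suggest that $1/D$ could be the truth. If the $D$ shifts are replaced by $D$ \emph{independent} uniform sequences, the capacity is exactly $1/D$ \cite{KELW}. Negative results are also known for uncertainty in the phase of the interference \cite{GS,RS}.

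In this paper, we show that this decay does not occur. The capacity of the binary example is $1/2$ for every $D\ge 2$. The reason is that a shift composed with a reversal of time is again a reversal. If the transmitter subtracts the interference in reverse order, then under every delay the outputs fall into pairs that contain the same two interference symbols. The delay decides which outputs form a pair, and only the receiver needs this information. We turn this observation into a coding theorem for general state-dependent channels. In the resulting codes, part of the message is also carried by the choice of which segments of time are paired.

We then prove matching converses for two noisy channels. For the modulo-additive channel with erasure probability $\epsilon$, we show that the capacity tends to $\frac12(1-\epsilon)^2\log q$. For the Gaussian channel with signal power $P$, interference power $Q$, and unit noise power, we find the limiting capacity for all $Q\le 1+P$, and we find it to within $1/4$ bit for all larger $Q$. In particular, half of the interference-free prelog is retained for arbitrarily strong interference, whereas time sharing among the delays retains a fraction $1/D$. Both converses use many delays at once. The capacity of a general AGP channel remains open.

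Several ingredients come from earlier work. Time reversal is used to obtain transmit diversity under delay spread and timing offsets in \cite{LP,LX}. Arranging a transmission in an array, so that a delay shifts whole columns, is the interleaving device of Wang, Huang, and Narayanan \cite{WHN}; we need it in order to use multidimensional lattices. The lattice strategy itself is that of Philosof, Zamir, Erez, and Khisti \cite{PZEK}. Our bounds for two delays follow the pattern of \cite{KELW}. The Gaussian converse uses entropy accounting of the kind found in \cite{GHN}, together with a chain-rule decorrelation argument as in \cite{Mon}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the entropy inequalities that we use. Section~\ref{sec:scheme} describes the model and proves the general coding theorem. Sections~\ref{sec:mod} and~\ref{sec:gauss} apply it to modulo-additive and Gaussian channels, respectively, and Section~\ref{sec:end} lists what remains open. The two longer converses are in the appendices.

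\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $A^j=(A_1,\dots,A_j)$, $A_i^j=(A_i,\dots,A_j)$, and $A_B=(A_j)_{j\in B}$. The translate of a set $B$ by $d$ is $B+d$. Entropy, differential entropy, the binary entropy function, and relative entropy are $H$, $h$, $h_2$, and $\mathrm{KL}$. Logarithms are to base $2$ unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

We begin with two standard consequences of the chain rule; see \cite{MT} for inequalities of this type.

\begin{lemma}\label{lem:chain}
The following hold for random variables with finite alphabets.

(a) If $A_1,A_2,\dots$ are conditionally independent given $F$, then for every $X$ and every index set $B$,
\[
I(A_B;X|F)\le\sum_{j\in B}I(A_j;X|F,A^{j-1}).
\]

(b) Let $K,B\subseteq[n]$ be fixed, and let $B'$ contain each element of $B$ independently with probability $\theta$. Then
\[
\E_{B'}H(T_{K\cup B'}|M)\ge(1-\theta)H(T_K|M)+\theta H(T_{K\cup B}|M).
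\]
\end{lemma}
\begin{IEEEproof}
For (a), expand the left side as $\sum_{j\in B}[H(A_j|F)-H(A_j|X,F,A_{B\cap[j-1]})]$ and enlarge the last conditioning to $A^{j-1}$. For (b), note that
\[
H(T_{B'}|M,T_K)\ge\sum_{i\in B'}H(T_i|M,T_K,T_{B\cap[i-1]}),
\]
and that the right side has expectation $\theta H(T_B|M,T_K)$.
\end{IEEEproof}

We next recall the sharp Young inequality \cite{Beck,BL}. If $c_1,c_2,c_3\in(0,1)$ have sum $2$ and $g_1,g_2,g_3$ are probability densities on $\mathbb R$, then
\begin{equation}\label{eq:young}
\iint g_1(v)^{c_1}g_2(a)^{c_2}g_3(v+a)^{c_3}\,dv\,da\le 2^{-\kappa},
\end{equation}
where $\kappa=\frac12\sum_{j}[c_j\log c_j-(1-c_j)\log(1-c_j)]$. Lieb \cite{Lieb} derived the entropy power inequality from \eqref{eq:young}. The entropic form of \eqref{eq:young} (see \cite{CCE}) gives a version that tolerates weak dependence.

\begin{lemma}\label{lem:epi}
Let $V$ and $A$ be real random variables such that $V$, $A$, $V+A$, and $(V,A)$ have finite differential entropies given $F$. For $\lambda,c\in(0,1)$ and $\bar\lambda=1-\lambda$,
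\[
h(V+A|F)\ge\lambda h(V|F)+\bar\lambda h(A|F)+\frac{h_2(\lambda)}2-\frac{I(V;A|F)}{c}-\frac c2\log e .
\]
\end{lemma}
\begin{IEEEproof}
Let $g_1,g_2,g_3$, and $g$ be the conditional densities of $V$, $A$, $V+A$, and $(V,A)$. Jensen's inequality and \eqref{eq:young} give $\E\log(g_1^{c_1}g_2^{c_2}g_3^{c_3}/g)\le-\kappa$, that is,
\[
c_1h(V|F)+c_2h(A|F)+c_3h(V+A|F)\ge h(V,A|F)+\kappa .
\]
Choose $(c_1,c_2,c_3)=(1-c\lambda,\,1-c\bar\lambda,\,c)$. The function
\[
\psi(x)=x+(1-x)\ln(1-x)=\sum_{j\ge2}\frac{x^j}{j(j-1)}
\]
lies between $0$ and $x^2$ on $[0,1)$. Therefore
\[
2\kappa=c\,h_2(\lambda)+[\psi(c\lambda)+\psi(c\bar\lambda)-\psi(c)]\log e\ge c\,h_2(\lambda)-c^2\log e .
\]
Substitute $h(V,A|F)=h(V|F)+h(A|F)-I(V;A|F)$ and divide by $c$.
\end{IEEEproof}

\section{Proposed Time-Reversal Precoding}\label{sec:scheme}

\subsection{System Model}
Let $A_1,A_2,\dots$ be i.i.d.\ states and let $W(y|x,s)$ be a memoryless channel. The alphabets are finite, except in the Gaussian case. The encoder sees a uniform message $M$, independent of the states, and the sequence $A^n$. It produces an input $X^n$. Under the delay $d\in\mc D=\{0,\dots,D-1\}$, the output is generated as
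\begin{equation}
Y_i\sim W(\cdot\,|X_i,A_{i+d}),\qquad i\in[n].
\end{equation}
Neither terminal is told $d$, and the decoder does not see the states. This is the model of \cite{YSL}. That paper allows $\mc D$ to be any $D$ consecutive integers containing $0$. A translation of $\mc D$ is absorbed by a bounded number of idle symbols and does not change the capacity.

\begin{define}[Achievable rate and capacity]
A rate $R$ is achievable if, for every $\eta>0$ and all large $n$, some code with at least $2^{nR}$ messages has average error probability at most $\eta$ under every $d\in\mc D$. In the Gaussian case, the input must satisfy $\sum_iX_i^2\le nP$. The capacity $C_D$ is the supremum of the achievable rates.
\end{define}

Since $C_D$ is nonincreasing in $D$, it has a limit $C_\infty$. Write $\mathbf Y^{(d)}$ for the output sequence under the delay $d$. By Fano's inequality, any bound of the form
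\begin{equation}\label{eq:fano}
\frac1{nD}\sum_{d\in\mc D}I(M;\mathbf Y^{(d)})\le R+o(1)
\end{equation}
that holds for all encoders implies $C_D\le R$. Our converses hold even if the encoder sees all of $A^{n+D-1}$ and the decoder knows $d$.

\subsection{Time-Reversal Codes}
The mechanism is easiest to see without noise.

\begin{example}
Let $Y_i=X_i\oplus A_{i+d}$, and send $X_i=U_i\oplus A_{n+1-i}$. For $j=n+1-d-i$, both $Y_i$ and $Y_j$ contain the interference $A_{i+d}\oplus A_{n+1-i}$. Hence
\[
Y_i\oplus Y_j=U_i\oplus U_j .
\]
Place message bits in the first $\lfloor n/2\rfloor-D$ positions of $U^n$ and zeros elsewhere. A receiver that knows $d$ then reads off the whole message, whatever the value of $d$.
\end{example}

In general, each pair of outputs comes from the following two-input channel, in which each input is precoded with the state that affects the \emph{other} output.

\begin{define}[Crossed channel]
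Fix $k\ge1$, a random variable $U$, and a measurable map $f$ that takes a value of $U$ and $k$ states to $k$ channel inputs. Let $U,U',A,A'$ be independent, where $U'$ is a copy of $U$ and each of $A,A'$ consists of $k$ i.i.d.\ states. Put $X=f(U,A)$ and $X'=f(U',A')$. Generate, conditionally independently,
\[
Y\sim W^k(\cdot\,|X,A'),\qquad Y'\sim W^k(\cdot\,|X',A).
\]
Let $\mathsf P$ be the law of $(U,U',Y,Y')$, let $\mathsf P_0$ be the product of its four marginals, and set
\begin{equation}
J=\mathrm{KL}(\mathsf P\|\mathsf P_0)=I(U,U';Y,Y')+I(Y;Y').
\end{equation}
\end{define}

We now construct a random code of length $n=bkL$, where $b$ is even and $L=N+2D$. Write the time indices row by row into an array with $bk$ rows and $L$ columns. Group the rows into $b$ \emph{bands} of $k$ consecutive rows. Let $A_{r,\ell}$ be the vector of $k$ states in band $r$ and column $\ell$, and index the inputs and outputs in the same way. As in \cite{WHN}, a delay acts on whole columns: for $\ell\le L-D$, the states met by $X_{r,\ell}$ are $A_{r,\ell+d}$.

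For each message $w$, independently draw a uniform permutation $\tau_w$ of $[b]$ and i.i.d.\ copies $U_{r,\ell}(w)$ of $U$. The bands $\tau_w(2j-1)$ and $\tau_w(2j)$ are called \emph{partners}, and $\bar r$ denotes the partner of $r$. To send $w$, the encoder transmits
\begin{equation}\label{eq:enc}
X_{r,\ell}=f\big(U_{r,\ell}(w),\,A_{\bar r,\,L+1-\ell}\big).
\end{equation}
Let $\mc I=\{D+1,\dots,L-D\}$, which has $N$ elements, and put $\ell^d=L+1-d-\ell$. For $\ell\in\mc I$ and $d\in\mc D$, both $\ell$ and $\ell^d$ lie in $[L-D]$.

\begin{lemma}\label{lem:pair}
Suppose that $w$ is sent and the delay is $d$. Conditionally on $\tau_w$, the following hold.

(a) If $r$ and $s$ are partners, the quadruples $(U_{r,\ell}(w),U_{s,\ell^d}(w),Y_{r,\ell},Y_{s,\ell^d})$, $\ell\in\mc I$, are i.i.d.\ with law $\mathsf P$. Different pairs of partners give independent collections.

(b) If $r\ne s$ are not partners, the vectors $Y_{r,\ell}$ and $Y_{s,\ell}$, $\ell\in[L-D]$, are mutually independent, each with the law of $Y$.
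\end{lemma}
\begin{IEEEproof}
Let $r$ and $s$ be partners. Position $(r,\ell)$ is precoded with $A_{s,L+1-\ell}$ and meets the state $A_{r,\ell+d}$. Position $(s,\ell^d)$ is precoded with $A_{r,\ell+d}$ and meets $A_{s,L+1-\ell}$. This is the crossed channel. Different columns $\ell$, and different pairs of partners, involve disjoint sets of independent variables. This proves (a). In (b), the bands $r,\bar r,s,\bar s$ are distinct, so no two of the listed vectors involve a common variable.
\end{IEEEproof}

\begin{theorem}\label{thm:ach}
For every $D$ and every crossed channel, $C_D\ge J/(2k)$. In the Gaussian case, this holds provided that $\E\|X\|^2<kP$.
\end{theorem}
\begin{IEEEproof}
Assume $J>0$, and fix $J_0\in(0,J)$ and $\eta\in(0,1/4)$. Choose a finite partition on which the relative entropy exceeds $J_0$, and apply Stein's lemma \cite{CT}. For all large $N$, we obtain a set $\mc T$ with
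\[
\mathsf P^N(\mc T)\ge1-\eta,\qquad \mathsf P_0^N(\mc T)\le2^{-NJ_0}.
\]
Fix $N$ so large that also $\rho=(2D/\eta)2^{-NJ_0}\le1$, and let $b\to\infty$.

An ordered pair of distinct bands $(r,s)$ \emph{passes} for $(w,d')$ if
\[
\big(U_{r,\ell}(w),U_{s,\ell^{d'}}(w),Y_{r,\ell},Y_{s,\ell^{d'}}\big)_{\ell\in\mc I}\in\mc T .
\]
The decoder accepts $w$ if, for some $d'\in\mc D$, at least $b_0=\lceil(1-2\eta)b/2\rceil$ of the pairs $(\tau_w(2j-1),\tau_w(2j))$ pass. It outputs the accepted message if there is exactly one. By Lemma~\ref{lem:pair}(a) and the law of large numbers, the transmitted message is accepted with probability tending to one.

Consider a wrong message $w'$, whose codeword is independent of the output. Given the output, let $\rho_{d'}(r,s)$ be the probability that $(r,s)$ passes for $(w',d')$. Put $\rho_{d'}(r,r)=0$ and
\[
\bar\rho_{d'}=b^{-2}\sum_{r,s}\rho_{d'}(r,s).
\]
Only $b$ ordered pairs are partners under the transmitted message. Lemma~\ref{lem:pair}(b) therefore gives
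\[
\E\bar\rho_{d'}\le2^{-NJ_0}+1/b\le2^{1-NJ_0}
\]
for large $b$. By Markov's inequality, with probability at least $1-\eta$ the output satisfies $\bar\rho_{d'}\le\rho$ for all $d'$. Fix such an output.

Given $\tau_{w'}$, disjoint pairs of bands pass independently. The law of a uniform permutation of $[b]$ is pointwise at most $b^b/b!\le e^b$ times the law of $b$ independent uniform elements of $[b]$. Hence, for every $\mc B\subseteq[b/2]$ of size $b_0$,
\[
\E\prod_{j\in\mc B}\rho_{d'}\big(\tau_{w'}(2j-1),\tau_{w'}(2j)\big)\le e^b\,\bar\rho_{d'}^{\,b_0}\le e^b\rho^{b_0}.
\]
Thus $w'$ is accepted with probability at most $D\,2^{b/2}e^b\rho^{b_0}$. A union bound over the wrong messages shows that the error probability under each delay is at most $\eta+o(1)$ whenever
\begin{equation}\label{eq:rate}
R<\frac{(1-2\eta)\big(NJ_0-\log(2D/\eta)\big)-1-2\log e}{2k(N+2D)} .
\end{equation}

In the Gaussian case, the encoder sends zeros if \eqref{eq:enc} violates the power constraint. The vectors $X_{r,\ell}$ are i.i.d.\ with $\E\|X\|^2<kP$, so this event has vanishing probability. Summing over $d$, some deterministic code has error probability at most $D\eta+o(1)$ under all delays. Other block lengths are handled by appending fewer than $2kL$ idle symbols. Finally, the right side of \eqref{eq:rate} tends to $(1-2\eta)J_0/(2k)$ as $N\to\infty$, and $\eta$ and $J_0$ are arbitrary.
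\end{IEEEproof}

\begin{remark}
With one pairing of the bands for all messages, ordinary random coding gives only $I(U,U';Y,Y')/(2k)$. The extra term $I(Y;Y')$ is carried by the pairing itself. It is needed to reach the Gaussian capacity.
\end{remark}

\subsection{Advantages and Disadvantages}
\textit{\textbf{Advantages}}:
\begin{itemize}
\item The rate does not depend on $D$. In contrast, the time-sharing rate of \cite[Theorem~1]{YSL} tends to the capacity without side information.
\item No feedback or training is needed, because the decoder tests every delay.
\end{itemize}

\textit{\textbf{Disadvantages}}:
\begin{itemize}
\item The encoder uses states from the distant future, so noncausal knowledge is essential to the scheme.
\item The number of bands in the proof is exponential in their length. We make no claim about short block lengths or decoding complexity.
\end{itemize}

\section{Application 1: Modulo-Additive Interference}\label{sec:mod}

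\subsection{Problem Statement}
Let the inputs and states belong to an abelian group $G$ of order $q\ge2$, and let the states be uniform. Put
\[
T_i^{(d)}=X_i+A_{i+d}.
\]
The output $Y_i$ equals $T_i^{(d)}$ with probability $1-\epsilon$ and an erasure symbol otherwise. The erasures are i.i.d.\ and independent of everything else. Without side information the capacity is zero, and for $D=1$ it is $(1-\epsilon)\log q$. The binary example of \cite{YSL} is the case $q=2$, $\epsilon=0$.

\subsection{Using Time Reversal for Modulo-Additive Interference}
For a fixed encoder and $K\subseteq[n]$, define
\begin{equation}
\phi_d(K)=|K|-H(T_K^{(d)}|M),
\end{equation}
where entropy is measured to base $q$. If $K$ is the random set of unerased positions, then, in the same units,
\begin{equation}\label{eq:phi}
I(M;\mathbf Y^{(d)})\le\E_K\phi_d(K).
\end{equation}
When a set of integers indexes the states, we ignore its elements outside $[n+D-1]$.

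\begin{lemma}\label{lem:two}
Let $\hat K\subseteq\mathbb Z$ satisfy $\hat K+\delta=\hat K$ for some $\delta\ge1$, and put $K=\hat K\cap[n]$. If $d,d+\delta\in\mc D$, then, with entropy to base $q$,
\[
\phi_d(K)+\phi_{d+\delta}(K)+H(X_K|M,A_{\hat K+d})\le|K|+\delta .
\]
\end{lemma}
\begin{IEEEproof}
We have $T_i^{(d+\delta)}-T_i^{(d)}=A_{i+d+\delta}-A_{i+d}$. If $i\in K$ and $i>\delta$, then $i-\delta\in K$. So $T_K^{(d)}$, $T_K^{(d+\delta)}$, and the at most $\delta$ symbols $A_{i+d}$ with $i\in K\cap[\delta]$ determine $A_{K+d}$ recursively. They then also determine $X_K$. It follows that
\begin{align*}
H(T_K^{(d)}|M)+H(T_K^{(d+\delta)}|M)+\delta&\ge H(A_{K+d},X_K|M)\\
&\ge|K|+H(X_K|M,A_{\hat K+d}),
\end{align*}
which is the claim.
\end{IEEEproof}

\begin{theorem}\label{thm:mod}
(a) If $\epsilon=0$, then $C_D=\frac12\log q$ for every $D\ge2$.

(b) If $0<\epsilon<1$, then $C_\infty=\frac12(1-\epsilon)^2\log q$. More precisely, for every even integer $m\ge2\ln(1/\epsilon)$ and every $D\ge m^m$,
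\begin{equation}\label{eq:erasure}
\frac{(1-\epsilon)^2}{2}\le\frac{C_D}{\log q}\le\frac{(1-\epsilon)^2}{2}+\frac{2+\ln(1/\epsilon)}{4m}.
\end{equation}
The lower bound holds for all $D$.
\end{theorem}
\begin{IEEEproof}
Use Theorem~\ref{thm:ach} with $k=1$, $U$ uniform on $G$, and $f(u,a)=u-a$. Before erasures, the crossed channel has outputs
\[
U+(A'-A),\qquad U'-(A'-A).
\]
The erasure pattern has the same law under $\mathsf P$ and $\mathsf P_0$. If either output is erased, the two conditional laws agree. If neither is erased, $\mathsf P$ is uniform on the set $\{y+y'=u+u'\}$ and $\mathsf P_0$ is uniform on $G^4$. Thus $J=(1-\epsilon)^2\log q$, which proves the lower bounds.

For (a), Lemma~\ref{lem:two} with $\hat K=\mathbb Z$ and $\delta=1$ gives $\phi_0([n])+\phi_1([n])\le n+1$. By \eqref{eq:fano} and \eqref{eq:phi}, $C_D\le C_2\le\frac12\log q$. The upper bound in (b) is proved in Appendix~\ref{app:erasure}.
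\end{IEEEproof}

\begin{remark}
For $\epsilon=0$ and an arbitrary state distribution, the same choice gives $C_D\ge\log q-\frac12H(A-A')$. For Bernoulli($p$) states this is $1-\frac12h_2(2p(1-p))$. That rate was obtained in \cite{YSL} for $D=2$, and it now holds for all $D$. For $0<p<1$ it strictly exceeds the capacity $1-h_2(p)$ without side information.
\end{remark}

\section{Application 2: Asynchronous Gaussian Dirty Paper}\label{sec:gauss}

\subsection{Problem Statement}
We now consider
\begin{equation}
Y_i=X_i+A_{i+d}+Z_i,
\end{equation}
where $A_j\sim\mc N(0,Q)$ and $Z_i\sim\mc N(0,1)$ are all independent, the power constraint is $P$, and $P,Q>0$. Costa's theorem \cite{Costa} gives $C_1=\frac12\log(1+P)$. Define
\begin{equation}
C^*(P,Q)=\begin{cases}
\dfrac12\log\dfrac{1+P+Q}{1+Q},&Q\le1,\\[8pt]
\dfrac12\log\dfrac{1+P+Q}{2\sqrt Q},&1\le Q\le1+P,\\[8pt]
\dfrac14\log(1+P),&Q\ge1+P .
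\end{cases}
\end{equation}
The same function arises in \cite{KELW} as an achievable rate for a different problem, with two receivers and independent interferences of power $2Q$.

\subsection{Using Time Reversal for Gaussian Interference}

\begin{theorem}\label{thm:gauss}
The following bounds hold.

(a) For every $D$, we have $C_D\ge C^*(P,Q)$ if $Q\le1+P$, and $C_D\ge C^*(P,Q)-\frac14$ if $Q>1+P$.

(b) For $D>\ln(1+P)$,
\[
C_D\le C^*(P,Q)+\frac{\big(\frac12+\sqrt{\ln(1+P)}\big)\log e}{\sqrt D}.
\]

(c) For every $D\ge2$, we have $C_D\le C^*(P,Q)+0.89$.

In particular, $C_\infty=C^*(P,Q)$ if $Q\le1+P$, and $C^*(P,Q)-\frac14\le C_\infty\le C^*(P,Q)$ otherwise.
\end{theorem}
\begin{IEEEproof}
Parts (b) and (c) are proved in Appendix~\ref{app:gauss}. For (a), fix $0<P'<P$.

Suppose first that $Q\le1+P$. Take $k=1$ and choose $\alpha\ge0$ with
\[
\alpha^2Q=\min\{\max(Q-1,0),\,P'\}.
\]
Let $U\sim\mc N(0,P'-\alpha^2Q)$ and $f(u,a)=u-\alpha a$, so that $\E X^2=P'$. The crossed channel is
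\[
Y=U-\alpha A+A'+Z,\qquad Y'=U'-\alpha A'+A+Z'.
\]
Each output is Gaussian with variance $1+P'+Q$. Given $(U,U')$, the outputs have variances $1+Q+\alpha^2Q$ and covariance $-2\alpha Q$. Hence
\begin{align*}
J&=2h(Y)-h(Y,Y'|U,U')\\
&=\log(1+P'+Q)-\tfrac12\log\big[(1+Q+\alpha^2Q)^2-4\alpha^2Q^2\big].
\end{align*}
As $P'\uparrow P$, the bracket tends to $(1+Q)^2$ if $Q\le1$ and to $4Q$ if $Q\ge1$. In both cases $J/2\to C^*(P,Q)$, and Theorem~\ref{thm:ach} applies.

For $Q>1+P$ we use the lattice strategy of \cite{PZEK}. Let $\Lambda\subset\mathbb R^k$ be a lattice with Voronoi region $\mc V$, and let $U$ be uniform on $\mc V$. Scale $\Lambda$ so that $\E\|U\|^2=kP'$. There are lattices for which $G_k=P'/\mathrm{vol}(\mc V)^{2/k}$ tends to $1/(2\pi e)$ as $k\to\infty$ \cite{ZF}. Put $\alpha=P'/(1+P')$ and
\[
f(u,a)=[u-\alpha a]\bmod\Lambda .
\]
Then $X$ and $X'$ are independent and uniform on $\mc V$. Consider the statistic
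\[
S=[\alpha(Y+Y')-U-U']\bmod\Lambda .
\]
Under $\mathsf P_0$ it is uniform on $\mc V$. Under $\mathsf P$ the states cancel, and
\[
S=[\alpha(Z+Z')-(1-\alpha)(X+X')]\bmod\Lambda .
\]
Reduction modulo $\Lambda$ does not increase the norm, so
\[
\frac1k\E\|S\|^2\le2\alpha^2+2(1-\alpha)^2P'=\frac{2P'}{1+P'} .
\]
Data processing and the Gaussian maximum-entropy bound now give
\[
J\ge\log\mathrm{vol}(\mc V)-h(S)\ge\frac k2\Big[\log\frac{1+P'}2-\log(2\pi eG_k)\Big].
\]
Apply Theorem~\ref{thm:ach}, and let $k\to\infty$ and $P'\uparrow P$. This yields $C_D\ge\frac14\log(1+P)-\frac14$.
\end{IEEEproof}

\begin{remark}
The theorem identifies a threshold. For $Q\le1$, side information becomes worthless as $D\to\infty$, because $C^*$ is then the rate obtained by treating the interference as noise. For $1<Q\le1+P$, it keeps a strictly positive value, since $2\sqrt Q<1+Q$. At $Q=1+P$ the scheme has $U=0$, and the whole message is carried by the pairing of the bands.
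\end{remark}

\section{Concluding Remarks and Future Work}\label{sec:end}

Precoding against interference with an unknown delay has been investigated. Theorem~\ref{thm:ach} gives a rate that holds for any finite amount of timing uncertainty. Theorem~\ref{thm:mod} settles the capacity of the noiseless modulo-additive channel with uniform interference for every number of delays, and it gives the exact limit under erasures. Theorem~\ref{thm:gauss} gives the exact Gaussian limit for $Q\le1+P$ and a constant-gap characterization for all parameters.

Several questions remain. We do not know whether $1-\frac12h_2(2p(1-p))$ is the limiting capacity for nonuniform binary states, nor what the limit is when erasures are replaced by bit flips. The quarter-bit gap for $Q>1+P$ is also open. Finally, the upper bound in \eqref{eq:erasure} converges only at the rate $O(\log\log D/\log D)$, and a faster rate would be of interest.

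\appendices

\section{Proof of the Converse in Theorem~\ref{thm:mod}(b)}\label{app:erasure}

Entropies in this appendix are to base $q$. By monotonicity we may take $D=m^m$. Put
\[
\theta=1-\epsilon^{1/m},\qquad\text{so that}\qquad\theta\le\frac{\ln(1/\epsilon)}m\le\frac12 .
\]
We replace the unerased set by a union of periodic sets and reveal these sets one at a time. Each step is controlled by a different base-$m$ digit of the delay.

\emph{Step 1: A periodic erasure pattern.}
For $t\in[m]$ and $i\in\mathbb Z$, let $\beta_t(i)=\lfloor i/m^{t-1}\rfloor\bmod m$. Let $\Gamma_1,\dots,\Gamma_m$ be independent random subsets of $\mathbb Z_m$, each containing every residue independently with probability $\theta$. Define
\[
\gamma_t=\frac{|\Gamma_t|}m,\qquad E_t=\{i\in\mathbb Z:\beta_t(i)\in\Gamma_t\},\qquad \hat K_t=E_1\cup\dots\cup E_t .
\]
Put $K_t=\hat K_t\cap[n]$, with $\hat K_0=K_0=\emptyset$. Each integer belongs to $\hat K_t$ with probability $p_t=1-(1-\theta)^t$, and $p_m=1-\epsilon$.

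The true unerased set is distributed as the union of $m$ independent subsets of $[n]$, each containing every position independently with probability $\theta$. Take the $t$th subset and one class $\{i\in[n]:\beta_t(i)=g\}$. Replace the independent choices on this class by a single choice of all or none of it, with probabilities $\theta$ and $1-\theta$. The expected size of the union is unchanged. By Lemma~\ref{lem:chain}(b), applied with all other choices fixed, the expected entropy does not increase. Doing this for all $t$ and $g$, we obtain from \eqref{eq:phi}
\begin{equation}\label{eq:coarse}
I(M;\mathbf Y^{(d)})\le\E\,\phi_d(K_m).
\end{equation}

\emph{Step 2: Revealing one set.}
Fix $\Gamma_1,\dots,\Gamma_m$ and $t$. Put $\delta=m^{t-1}$ and $B=K_t\setminus K_{t-1}$. The delays split into groups
\[
\{d_0+g\delta:0\le g<m\},\qquad \beta_t(d_0)=0 .
\]
Fix one group, and let $\langle\cdot\rangle$ denote the average over it. The set $\hat K_{t-1}$ has period $\delta$. Therefore
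\[
F=(M,A_{\hat K_{t-1}+d})
\]
is the same for all $d$ in the group. Put $r=H(X_{K_{t-1}}|F)$. Since $m$ is even, the group splits into pairs $(d,d+\delta)$, and Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:r}
r\le|K_{t-1}|+\delta-2\langle\phi_d(K_{t-1})\rangle .
\end{equation}

The vector $T^{(d)}_{K_{t-1}}$ is a function of $(F,X_{K_t})$. Also, $A_{B+d}$ is uniform and independent of $F$, because $B$ is disjoint from $\hat K_{t-1}$. Hence
\begin{align}
\phi_d(K_t)-\phi_d(K_{t-1})&=|B|-H\big(T^{(d)}_B\,\big|\,M,T^{(d)}_{K_{t-1}}\big)\nonumber\\
&\le|B|-H(A_{B+d}|F,X_{K_t})\nonumber\\
&=I(A_{B+d};X_{K_t}|F)\le\sum_{j\in B+d}\omega_j ,\label{eq:inc}
\end{align}
where $\omega_j=I(A_j;X_{K_t}|F,A^{j-1})$ and the last step is Lemma~\ref{lem:chain}(a). The weights $\omega_j$ are nonnegative and do not depend on the choice of $d$ within the group. By the chain rule,
\[
\sum_j\omega_j\le H(X_{K_t}|F)\le r+|B| .
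\]
For fixed $j$, the digit $\beta_t(j-d)$ takes every value once as $d$ runs through the group. Since $B\subseteq E_t$, the index $j$ belongs to $B+d$ for at most a fraction $\gamma_t$ of these delays. The average of the right side of \eqref{eq:inc} is thus at most $\gamma_t(r+|B|)$.

Now use \eqref{eq:r} and average over the groups. With $\bar\phi=D^{-1}\sum_{d\in\mc D}\phi_d$, we get
\begin{equation}\label{eq:rec}
\bar\phi(K_t)\le(1-2\gamma_t)\,\bar\phi(K_{t-1})+\gamma_t(|K_t|+D).
\end{equation}

\emph{Step 3: Solving the recursion.}
Put $u_t=\E\bar\phi(K_t)/n$ and abbreviate $p=p_{t-1}$. The set $\Gamma_t$ is independent of $K_{t-1}$, and $\E\gamma_t=\theta$. For each residue $g$,
\[
\E\big[\gamma_t\mathbf 1\{g\in\Gamma_t\}\big]=\frac{\theta+(m-1)\theta^2}{m}\le\theta^2+\frac\theta m .
\]
Consequently, $\E[\gamma_t|K_t|]/n\le\theta p+(1-p)\theta^2+\theta/m$. Taking expectations in \eqref{eq:rec} gives
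\[
u_t\le(1-2\theta)u_{t-1}+\theta p+(1-p)\theta^2+\frac\theta m+\frac{\theta D}n .
\]
Since $p_t=p+\theta(1-p)$, we have
\[
(1-2\theta)\frac{p^2}2+\theta p+(1-p)\theta^2-\frac{p_t^2}2=\frac{\theta^2(1-p^2)}2\le\frac{\theta^2}2 .
\]
So $v_t=u_t-p_t^2/2$ satisfies $v_0=0$ and
\[
v_t\le(1-2\theta)v_{t-1}+\theta\Big(\frac\theta2+\frac1m+\frac Dn\Big).
\]
Because $1-2\theta\ge0$, induction yields
\[
v_m\le\frac\theta4+\frac1{2m}+\frac D{2n}\le\frac{2+\ln(1/\epsilon)}{4m}+\frac{D}{2n}.
\]
Together with $p_m=1-\epsilon$, \eqref{eq:coarse}, and \eqref{eq:fano}, this proves \eqref{eq:erasure}.

\section{Proof of Theorem~\ref{thm:gauss}(b) and (c)}\label{app:gauss}

We bound the left side of \eqref{eq:fano}. We use only that $M$ is independent of the states and the noise, and that $X^n$ is a function of $M$ and the states with $\sum_i\E X_i^2\le nP$. In particular, $M$ need not be discrete.

\emph{Step 1: Reduction to $Q\le1+P$.}
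If $Q>1+P$, write $A_j=\tilde A_j+\hat A_j$ with independent Gaussian terms, where $\tilde A_j$ has variance $1+P$. Let $\hat{\mathbf A}$ be the whole sequence $(\hat A_j)$, and put $\tilde Y_i^{(d)}=X_i+\tilde A_{i+d}+Z_i$. Then
\[
I(M;\mathbf Y^{(d)})\le I(M;\tilde{\mathbf Y}^{(d)}|\hat{\mathbf A})\le I(M,\hat{\mathbf A};\tilde{\mathbf Y}^{(d)}).
\]
The bounds for $Q=1+P$, applied with $(M,\hat{\mathbf A})$ in place of $M$, therefore cover all larger $Q$. From now on, $Q\le1+P$.

Use the same noise sequence for all delays, and put $V_i=X_i+Z_i$, so that $Y_i^{(d)}=V_i+A_{i+d}$. Let
\[
h_Z=\tfrac12\log(2\pi e),\qquad h_A=h_Z+\tfrac12\log Q .
\]
Here $\langle\cdot\rangle$ denotes the average over $i\in[n]$ and $d\in\mc D$.

\emph{Step 2: The output entropy.}
For each $i$, the sum $\sum_dA_{i+d}$ has variance $DQ$. The Cauchy--Schwarz inequality gives $\langle\E X_iA_{i+d}\rangle\le\sqrt{PQ/D}$. Using $2\sqrt{PQ}\le P+Q$, the Gaussian maximum-entropy bound, and concavity, we obtain
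\begin{equation}\label{eq:out}
\frac1{nD}\sum_dh(\mathbf Y^{(d)})\le h_Z+\frac12\log(1+P+Q)+\frac12\log\big(1+D^{-1/2}\big).
\end{equation}

\emph{Step 3: The entropy given the past.}
Let $F_{i,d}=(M,V^{i-1},A^{i+d-1})$. This determines $M$ and the first $i-1$ outputs under the delay $d$. Hence
\begin{equation}\label{eq:cond}
\frac1{nD}\sum_dh(\mathbf Y^{(d)}|M)\ge\big\langle h(V_i+A_{i+d}|F_{i,d})\big\rangle .
\end{equation}
Since $Z_i$ is independent of $(X_i,F_{i,d})$,
\begin{equation}\label{eq:V}
h(V_i|F_{i,d})\ge h_Z .
\end{equation}
For fixed $d$, the chain rule in $i$ gives
\begin{align}
\sum_ih(V_i,A_{i+d}|F_{i,d})&=h(V^n,A_{d+1}^{n+d}|M,A^d)\nonumber\\
&=nh_A+h(V^n|M,A^{n+d})\ge n(h_A+h_Z).\label{eq:budget}
\end{align}
For fixed $i$, the chain rule in $d$ gives
\begin{align*}
\sum_dI(V_i;A_{i+d}|F_{i,d})&=I(V_i;A_i^{i+D-1}|M,V^{i-1},A^{i-1})\\
&\le h(V_i)-h_Z\le\tfrac12\log(1+\E X_i^2).
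\end{align*}
By concavity,
\begin{equation}\label{eq:pin}
\big\langle I(V_i;A_{i+d}|F_{i,d})\big\rangle\le\frac{\log(1+P)}{2D}.
\end{equation}
Thus, for most delays, the two summands of $Y_i^{(d)}$ are nearly independent given the past.

All these entropies are bounded above by second moments. The bound \eqref{eq:budget} then makes each joint entropy finite, and hence both marginal entropies as well. Also, $h(V_i+A_{i+d}|F_{i,d})\ge h_Z$. So Lemma~\ref{lem:epi} applies.

\emph{Step 4: Proof of (b).}
Let $\frac12\le\lambda<1$ and $\bar\lambda=1-\lambda$. By \eqref{eq:V}, \eqref{eq:budget}, and subadditivity,
\begin{align*}
\big\langle\lambda h(V_i|F_{i,d})+\bar\lambda h(A_{i+d}|F_{i,d})\big\rangle
&\ge(\lambda-\bar\lambda)h_Z+\bar\lambda(h_A+h_Z)\\
&=h_Z+\tfrac12\bar\lambda\log Q .
\end{align*}
Apply Lemma~\ref{lem:epi} to \eqref{eq:cond} with $c=\sqrt{\ln(1+P)/D}<1$. By \eqref{eq:pin}, its two error terms have average sum at most $c\log e$. Therefore
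\[
\frac1{nD}\sum_dh(\mathbf Y^{(d)}|M)\ge h_Z+\frac12\big[\bar\lambda\log Q+h_2(\lambda)\big]-c\log e .
\]
For $Q\le1$, take $\lambda=1/(1+Q)$, so that the bracket equals $\log(1+Q)$. For $Q\ge1$, take $\lambda=\frac12$, so that it equals $\log(2\sqrt Q)$. Subtracting from \eqref{eq:out} and using $\log(1+x)\le x\log e$ proves (b).

\emph{Step 5: Proof of (c).}
If $Q\le1$, then $C_D\le\frac12\log(1+P)\le C^*(P,Q)+\frac12$. Otherwise, it suffices to treat $D=2$. Given $A_1$, the map
\[
(V_i,A_{i+1})_{i\in[n]}\longmapsto(V_i+A_i,\;V_i+A_{i+1})_{i\in[n]}
\]
is affine and triangular, with determinant one. Hence, by \eqref{eq:budget} with $d=1$,
\[
h(\mathbf Y^{(0)}|M)+h(\mathbf Y^{(1)}|M)\ge h(V^n,A_2^{n+1}|M,A_1)\ge n(h_A+h_Z).
\]
Combining this with \eqref{eq:out} for $D=2$ gives
\[
C_2\le\frac12\log\frac{1+P+Q}{\sqrt Q}+\frac12\log\big(1+2^{-1/2}\big)<C^*(P,Q)+0.89 ,
\]
as claimed.

\end{document}
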